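\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\no}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\card}{card}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Invariant subspaces of every index in the Bloch spaces]
{Shift invariant subspaces of every index in the Bloch spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H30, 30B10, 47A15}
\keywords{Bloch space, little Bloch space, shift operator, index, lacunary series}

\begin{document}

\begin{abstract}
Biehler proved that the shift has invariant subspaces of every finite or countable index in the little Bloch space, weak-star closed invariant subspaces of the same indices in the Bloch space, and a norm closed one whose index is the continuum. We give short elementary proofs of these results and of his stability theorem for the index. The generators are explicit series in the powers $z^{2^j}$. The main estimate uses only Parseval's identity, the Cauchy--Schwarz inequality, and the fact that the numbers $2^l-2^j$, $j<l$, are distinct.
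\end{abstract}

\maketitle

\section{Introduction \& main results}

Let $\D$ be the open unit disc. The \emph{Bloch space} $\BB$ is the Banach space of analytic functions $g$ on $\D$ for which
\[
\no{g}_{\BB}=|g(0)|+\sup_{z\in\D}\,(1-|z|^2)|g'(z)|
\]
is finite, and the \emph{little Bloch space} $\BB_0$ is the closure of the polynomials in $\BB$. We write $\hat g(n)$ for the Taylor coefficients of $g$, with $\hat g(n)=0$ for $n<0$, and we put $\N=\{1,2,\dots\}$.

The shift $M_z\colon g\mapsto zg$ is bounded and bounded below on both spaces (see Section~2). An \emph{invariant subspace} is a closed linear subspace $E$ with $zE\subset E$. The space $zE$ is then closed, and the \emph{index} of $E$ is
\[
\ind(E)=\dim(E/zE).
\]
When the quotient is infinite-dimensional, its dimension means the least cardinality of a dense subset, and $\infty$ denotes the countable value. For weak-star closed subspaces of $\BB$ the quotient is given the weak-star topology. It is then always separable, so index $\infty$ just means that it is infinite-dimensional.

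By Beurling's theorem, every nonzero invariant subspace of $H^2$ has index one; Richter \cite{Richter} studied this property in general Banach spaces of analytic functions. In the Bergman space all indices occur, as Apostol, Bercovici, Foias and Pearcy showed \cite{ABFP}, and Hedenmalm \cite{Hedenmalm} found a concrete example of index two. Borichev \cite{Borichev} used lacunary series to prescribe the index in many other spaces, and Abakumov and Borichev \cite{AB} treated $\ell^p$ for $p>2$. Weak-star closed invariant subspaces of $\BB$ were studied by Limani and Nicolau \cite{LN}.

The index problem for $\BB$ and $\BB_0$ was solved by Biehler \cite{Biehler}, and we know of no other solution. The difficult case is $\BB_0$. There his proof combines Makarov's inequality, the Salem--Zygmund central limit theorem, and a downward induction that controls both the measures of exceptional sets and $L^p$ means with growing exponents. Our purpose is to replace that argument by one computation with Taylor coefficients.

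As usual, the index will be found from the following criterion. It is a version of Borichev's \cite{Borichev}, quoted in \cite[Lemma~1.2]{Biehler}, and we prove it in Section~2.

\begin{lemma}\label{lem:index}
Let $E$ be the smallest invariant subspace of $\BB$ containing a family $(f_\alpha)_{\alpha\in A}$. Suppose that there are constants $C_\alpha>0$ such that
\begin{equation}\label{eq:criterion}
|p_\alpha(0)|\le C_\alpha\Bigl\lVert\sum_{\beta\in A}p_\beta f_\beta\Bigr\rVert_{\BB},\qquad \alpha\in A,
\end{equation}
whenever the $p_\beta$ are polynomials and all but finitely many of them are zero. Then $\ind(E)=\card A$.
\end{lemma}

The four theorems below are due to Biehler and cover all the main results of \cite{Biehler}. The first is his Theorem~1.4, and the second contains his Theorems~1.3 and~1.5.

\begin{theorem}\label{thm:continuum}
The space $\BB$ has an invariant subspace of index $\card[0,1]$.
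\end{theorem}

\begin{theorem}\label{thm:little}
For each $N\in\N\cup\{\infty\}$ the space $\BB_0$, and hence also $\BB$, has an invariant subspace of index $N$.
\end{theorem}

The last two concern the weak-star topology. They correspond to his Theorems~1.6 and~1.7, and the first of them is stated here for an arbitrary operator that is bounded below.

\begin{theorem}\label{thm:stability}
Let $S$ be a bounded operator on a Banach space $X_0$, and assume that $S$ is bounded below. Let $E\subset X_0$ be a closed $S$-invariant subspace and let $\widetilde E$ be its weak-star closure in $X_0^{**}$. Then $\widetilde E$ is $S^{**}$-invariant and
\[
\widetilde E/S^{**}\widetilde E\cong (E/SE)^{**}.
\]
In particular, $\widetilde E/S^{**}\widetilde E$ and $E/SE$ either have the same finite dimension or are both infinite-dimensional.
\end{theorem}

\begin{theorem}\label{thm:weak}
For each $N\in\N\cup\{\infty\}$ the space $\BB$ has a weak-star closed invariant subspace of index $N$.
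\end{theorem}

\begin{remark}
As in \cite[Remark~1.8]{Biehler}, one sequence of functions serves for all $N$ in Theorems~\ref{thm:little} and~\ref{thm:weak}: any $N$ of its terms generate a subspace of index $N$.
\end{remark}

We keep two features of Biehler's construction, which in turn builds on \cite{Borichev}. The generators consist of long lacunary blocks with slowly decreasing coefficients, and the polynomials in \eqref{eq:criterion} are estimated at each scale in terms of later scales. The new step is the estimate itself. We average translates of a window of Taylor coefficients over a block of length $L$. Analyticity leaves fewer than $L^2/2$ error terms inside the block, and they come from disjoint windows. The average therefore gains a factor $1/\sqrt2$, which pays for the decay of the coefficients. The sparseness of the differences of a lacunary sequence is itself a classical tool; see \cite[Chapter~V]{Zygmund} and, for the backward shift, \cite{DSS}.

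Section~2 contains the elementary facts about $\BB$ and the proof of Theorem~\ref{thm:continuum}. Theorem~\ref{thm:little} is proved in Section~3, and Theorems~\ref{thm:stability} and~\ref{thm:weak} in Section~4. Apart from basic functional analysis, the only result we quote is the classical duality $\BB_0^{**}\cong\BB$, which is needed only for Theorem~\ref{thm:weak}.

\section{Invariant subspaces in the Bloch space}

Integrating $g'$ along a radius gives $(1-|z|^2)|g(z)|\le\no{g}_{\BB}$. Hence $M_z$ is bounded on $\BB$, and it preserves $\BB_0$ because it preserves the polynomials. If $g\in\BB$ and $g(0)=0$, then the formula $(g/z)'=g'/z-g/z^2$, used for $|z|\ge1/2$, shows that $g/z\in\BB$. Thus $M_z$ is injective with closed range $\{g\in\BB:g(0)=0\}$, and so it is bounded below.

\begin{proof}[Proof of Lemma~\ref{lem:index}]
By \eqref{eq:criterion}, the map $\sum p_\beta f_\beta\mapsto p_\alpha(0)$ is well defined and extends to a functional $\varphi_\alpha$ on $E$ of norm at most $C_\alpha$. It vanishes on $zE$, and $\varphi_\alpha(f_\beta)=\delta_{\alpha\beta}$. So the classes of the vectors $C_\alpha f_\alpha$ in $E/zE$ are linearly independent and at mutual distance at least $1$. They span a dense subspace, since $pf_\beta-p(0)f_\beta\in zE$ for every polynomial $p$. This gives $\ind(E)=\card A$, whether $A$ is finite or infinite.
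\end{proof}

The next two estimates are classical (compare \cite{ACP}). We include the proofs.

\begin{lemma}\label{lem:bloch}
\leavevmode
\begin{enumerate}
\item[(a)] If $(c_j)_{j\ge1}$ is bounded, then $f=\sum_{j\ge1}c_jz^{2^j}$ satisfies $\no{f}_{\BB}\le4\sup_j|c_j|$. If $c_j\to0$, then $f\in\BB_0$.
\item[(b)] If $g\in\BB$ and $n\in\N$, then $\bigl(\sum_{n\le s<2n}|\hat g(s)|^2\bigr)^{1/2}\le4\no{g}_{\BB}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le r<1$ we have $2^jr^{2^j-1}\le2\sum_{2^{j-1}<s\le2^j}r^{s-1}$. Summing over $j$ gives $|f'(z)|\le2\sup_j|c_j|/(1-|z|)$, which proves the bound. Applied to the tails, it shows that the series converges in norm when $c_j\to0$.

(b) Let $r^2=1-\frac1{2n}$, so that $r^{2s-2}\ge1/e$ for $1\le s<2n$. By Parseval's identity,
\[
\frac{n^2}{e}\sum_{n\le s<2n}|\hat g(s)|^2
\le\sum_{s\ge1}s^2|\hat g(s)|^2r^{2s-2}
=\frac1{2\pi}\int_0^{2\pi}|g'(re^{i\theta})|^2\,d\theta
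\le4n^2\no{g}_{\BB}^2 ,
\]
and $4e<16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Take infinite sets $J_\alpha\subset\N$, $\alpha\in[0,1]$, any two of which have finite intersection. For instance, following Sierpi\'nski, enumerate the rationals and let $J_\alpha$ consist of the indices of a sequence of distinct rationals tending to $\alpha$. As in \cite{Biehler}, we attach a gap series to each set:
\[
f_\alpha=\sum_{j\in J_\alpha}z^{2^j}\in\BB .
\]
Let $g=\sum p_\beta f_\beta$ be a finite sum and fix $\alpha$. Choose $l\in J_\alpha$ so large that $2^{l-1}$ exceeds the degrees of all the $p_\beta$, and that $l\notin J_\beta$ whenever $\beta\ne\alpha$ and $p_\beta\ne0$. For $j\ne l$, the number $2^l-2^j$ is either negative or at least $2^{l-1}$. Hence $\hat g(2^l)=p_\alpha(0)$. Lemma~\ref{lem:bloch}(b) gives $|p_\alpha(0)|\le4\no{g}_{\BB}$, and Lemma~\ref{lem:index} applies.
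\end{proof}

\section{Invariant subspaces in the little Bloch space}

\subsection{Preliminary results}

For an analytic function $q$, an integer $t$ and $m\in\N$, define the \emph{window}
\[
W^m_tq=\bigl(\hat q(t),\hat q(t+1),\dots,\hat q(t+2^m-1)\bigr)\in\C^{2^m}.
\]
Note that $W^m_t(z^nq)=W^m_{t-n}q$. We denote the Euclidean norm by $|\cdot|$ and put
\[
\no{q}_m=|W^m_0q|=\Bigl(\sum_{s<2^m}|\hat q(s)|^2\Bigr)^{1/2}.
\]
This quantity is nondecreasing in $m$.

\begin{lemma}\label{lem:windows}
Let $m\le m'$, and let $T$ be a set of integers in $[0,2^{m'}-2^m]$ that are all congruent modulo $2^m$. Then
\[
\Bigl|\sum_{t\in T}W^m_tq\Bigr|\le\sqrt{\card T}\;\no{q}_{m'} .
\]
\end{lemma}

\begin{proof}
The intervals $[t,t+2^m)$, $t\in T$, are disjoint and lie in $[0,2^{m'})$. Therefore $\sum_{t\in T}|W^m_tq|^2\le\no{q}_{m'}^2$, and the triangle and Cauchy--Schwarz inequalities give the result.
\end{proof}

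\subsection{The construction}

Split $\N$ into consecutive intervals $I_k=\{m_k,\dots,m_{k+1}-1\}$ of lengths $L_k$, where
\[
m_1=1,\qquad L_k=(30\,k\,m_k)^2,\qquad m_{k+1}=m_k+L_k .
\]
The sets $K_i=\{2^\nu(2i-1):\nu\ge0\}$, $i\in\N$, form another partition of $\N$. Put $a_k=k^{-1/4}$ and
\[
f_i(z)=\sum_{k\in K_i}a_k\sum_{j\in I_k}z^{2^j},\qquad i\in\N .
\]
These functions belong to $\BB_0$ by Lemma~\ref{lem:bloch}(a).

\begin{proposition}\label{prop:main}
Let $g=\sum_ip_if_i$, where the $p_i$ are polynomials and all but finitely many of them are zero. Then
\[
|p_i(0)|\le40\,(2i-1)^{1/4}\no{g}_{\BB},\qquad i\in\N .
\]
\end{proposition}

\begin{proof}
Put $q_k=p_i$ for $k\in K_i$. Then $q_{2k}=q_k$ for all $k$, and
\[
g=\sum_{k\ge1}a_k\sum_{j\in I_k}z^{2^j}q_k ,
\]
with locally uniform convergence. Only finitely many different polynomials occur, so
\[
M=\sup_{k\ge1}a_k\no{q_k}_{m_k}<\infty .
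\]
It suffices to prove that $M\le40\no{g}_{\BB}$, because $|p_i(0)|\le\no{q_k}_{m_k}\le M/a_k$ for $k=2i-1$.

Fix $k$ and write $m=m_k$, $m'=m_{k+1}$, $L=L_k$ and $W_t=W^m_t$. If $h\le k$, then repeated doubling of $h$ produces an index $h'$ with $k<h'\le2k$ and $q_{h'}=q_h$. Consequently
\begin{equation}\label{eq:later}
\no{q_h}_{m'}\le\no{q_{h'}}_{m_{h'}}\le R:=(2k)^{1/4}M,\qquad h\le k .
\end{equation}

Let $l\in I_k$. For $j>l$ the window starting at $2^l-2^j$ contains only negative indices, because $2^m\le2^l$. These $j$ contribute nothing to $W_{2^l}g$, and so
\begin{equation}\label{eq:identity}
a_kW_0q_k=W_{2^l}g
-a_k\sum_{j\in I_k,\ j<l}W_{2^l-2^j}q_k
-\sum_{h<k}a_h\sum_{j\in I_h}W_{2^l-2^j}q_h .
\end{equation}
We sum \eqref{eq:identity} over the $L$ values $l\in I_k$ and estimate the three terms on the right. All the differences $2^l-2^j$ that appear lie in $[0,2^{m'}-2^m]$, since $2^l+2^m\le2^{l+1}\le2^{m'}$.

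\emph{First term.} The window $W_{2^l}g$ involves only indices in $[2^l,2^{l+1})$. By Lemma~\ref{lem:bloch}(b), the sum over $l$ has norm at most $4L\no{g}_{\BB}$.

\emph{Second term.} The numbers $2^l-2^j$ with $j,l\in I_k$ and $j<l$ are multiples of $2^m$. They are distinct, because the inequalities $2^{l-1}\le2^l-2^j<2^l$ determine $l$, and then $j$ is determined too. There are $L(L-1)/2$ of them. By Lemma~\ref{lem:windows} and \eqref{eq:later}, the sum has norm at most $a_kLR/\sqrt2$.

\emph{Third term.} Fix $h<k$ and $j\in I_h$. The $L$ numbers $2^l-2^j$, $l\in I_k$, are distinct and congruent modulo $2^m$. By Lemma~\ref{lem:windows} and \eqref{eq:later}, the sum over $l$ for this $j$ has norm at most $\sqrt L\,R$. There are fewer than $m$ such $j$, and $a_h\le1$, so the total has norm at most $m\sqrt L\,R$.

Dividing by $L$ and inserting the values of $a_k$, $L$ and $R$, we obtain
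\[
a_k\no{q_k}_{m_k}
\le4\no{g}_{\BB}+\Bigl(\frac{a_k}{\sqrt2}+\frac{m}{\sqrt L}\Bigr)R
=4\no{g}_{\BB}+\Bigl(2^{-1/4}+\frac{(2k)^{1/4}}{30k}\Bigr)M .
\]
The last bracket is less than $0.85+0.05=0.9$. Taking the supremum over $k$ gives $M\le4\no{g}_{\BB}+0.9\,M$. Since $M$ is finite, $M\le40\no{g}_{\BB}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:little}]
Choose $A\subset\N$ with $N$ elements, and let $E$ be the invariant subspace generated by $\{f_i:i\in A\}$. Then $E\subset\BB_0$, and $\ind(E)=N$ by Proposition~\ref{prop:main} and Lemma~\ref{lem:index}.
\end{proof}

\section{Weak-star closures \& stability of the index}

\subsection{Duality}

Let $A^1$ be the space of analytic functions on $\D$ that are integrable with respect to area measure $dA$. It is classical that the pairing
\[
\langle f,g\rangle=\lim_{r\to1^-}\int_{\D}f(rz)\overline{g(rz)}\,dA(z)
\]
identifies $\BB_0^*$ with $A^1$ and $(A^1)^*$ with $\BB$, up to equivalent norms; see \cite[Chapter~1]{HKZ}. Thus $\BB$ is the second dual of $\BB_0$, and the inclusion $\BB_0\subset\BB$ is the canonical embedding. Pairing with monomials shows that the Taylor coefficients are weak-star continuous on $\BB$.

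Let $S$ be the shift on $\BB_0$. The two functionals $g\mapsto\widehat{S^{**}g}(n)$ and $g\mapsto\hat g(n-1)$ are weak-star continuous on $\BB$ and agree on the weak-star dense subspace $\BB_0$. They are therefore equal for every $n$, which means that $S^{**}$ is the shift on $\BB$.

\subsection{Stability of the index}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The second adjoint of the inclusion $E\subset X_0$ identifies $E^{**}$ with $E^{\perp\perp}=\widetilde E$, and it intertwines $(S|_E)^{**}$ with $S^{**}$. In particular $\widetilde E$ is $S^{**}$-invariant. Since $S$ is bounded below,
\[
0\longrightarrow E\xrightarrow{\ S\ }E\longrightarrow E/SE\longrightarrow0
\]
is an exact sequence of Banach spaces. By the Hahn--Banach and open mapping theorems, passing to adjoints preserves short exact sequences. Doing so twice gives the exact sequence
\[
0\longrightarrow\widetilde E\xrightarrow{\ S^{**}\ }\widetilde E\longrightarrow(E/SE)^{**}\longrightarrow0 ,
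\]
which is the assertion.
\end{proof}

In \cite[Theorem~1.6]{Biehler}, $X_0$ is a Banach space of analytic functions with the division property, and the shift is assumed to be weak-star continuous on $X=X_0^{**}$. The first assumption makes the shift $S$ on $X_0$ injective with closed range, hence bounded below. The second makes the shift on $X$ equal to $S^{**}$. That result is therefore a special case of Theorem~\ref{thm:stability}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $E\subset\BB_0$ be the subspace of index $N$ given by Theorem~\ref{thm:little}. Apply Theorem~\ref{thm:stability} with $X_0=\BB_0$ and with $S$ the shift. Since $S^{**}$ is the shift on $\BB$, the weak-star closure of $E$ in $\BB$ is invariant and has index $N$.
\end{proof}

\end{document}
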